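# Robust Pricing with Refunds: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

A seller of an experience good does not know what the buyer has learned about the product's fit. Hinnosaar and Kawai (2020) showed that no mechanism guarantees him more than a lottery between a full refund and non-refundable discounts. We give a short proof of their theorem. One inequality bounds the profit of every mechanism, signal by signal. Under a new worst-case distribution of signals, the two terms of this bound that depend on the mechanism cancel in expectation. No reduction to a special class of mechanisms is needed.

## 1 Introduction

A shopper who orders a pair of shoes may know a good deal about whether they will fit, or almost nothing. The seller cannot tell which. He does know that she will find out on delivery, and he can make the terms of trade depend on what she does next. Which terms protect him best?

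Hinnosaar and Kawai (2020), henceforth HK, answer this question for a product that either fits or does not. Their *robust refund policy* randomizes between a fully refundable offer and log-uniformly distributed non-refundable prices. Computing its guarantee is easy. The work lies in showing that no other mechanism does better, since a mechanism may screen the buyer both before and after delivery.

HK do this in three steps (their Lemmas 3–5). They transform a profit-maximizing dynamic mechanism into a direct mechanism with refunds. They derive a profit formula for the optimal mechanisms in that class. They then integrate the formula against a distribution with two atoms, separately for small and large restocking costs.

Our argument rests on a single trade-off. Suppose the buyer believes that the product fits with probability $q$, and a return costs the seller $c$. He has two ways to keep a product that does not fit out of her hands. He can withhold it, which destroys surplus $q$, or he can deliver it and take it back when it does not fit, which destroys surplus $c(1-q)$. Either way he loses at least
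$$h(q)=\min\{q,\;c(1-q)\}.$$
What he gains is a lower information rent for buyers with more favorable beliefs. If beliefs have hazard rate $1/h$, the gain never exceeds the loss in expectation. He then can do no better than to sell to everyone at the lowest belief in the support, and that belief is the best guaranteed-profit.

The theorem and the policy are HK's, and our Lemma 2 is an inequality counterpart of the profit formula in their Lemma 4. Our contribution is to obtain this inequality for all mechanisms directly, and to pair it with a distribution that reduces the rest of the upper bound to one change in the order of integration.

Several ideas come from earlier work. Writing profit as surplus minus information rent goes back to Myerson (1981) and, for sequential screening, to Courty and Li (2000). Signal distributions that leave the seller indifferent appear in Roesler and Szentes (2017), whose distribution is ours when $c=\infty$, and in the common-value auctions of Brooks and Du (2021). Log-uniform prices, which make profit affine in the buyer's type over the range of prices, appear in Kos and Messner (2015), Carrasco et al. (2018) and Du (2018). Later work on refunds, including Lyu (2024), von Wangenheim (2025) and Alaei et al. (2025), studies different design problems. We know of no proof of the theorem other than HK's.

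## 2 Model

The model is that of HK. A seller (he) with zero production cost faces a buyer (she) with valuation $v\in\{0,1\}$, where $\Pr(v=1)=\mu\in(0,1)$. Both are risk-neutral. The buyer privately observes a *signal* $q$, her posterior probability that $v=1$. Its distribution $F$ may be any member of $\mathcal F$, the set of distributions on $[0,1]$ with mean $\mu$.

The seller commits to a *mechanism* $M\in\mathcal M$ without knowing $F$, $q$ or $v$. Through any messages and lotteries, the mechanism determines payments, whether the product is delivered, and whether it is then returned. The buyer learns $v$ only on delivery. Her payoff is $v$ if she ends up with the product and zero otherwise, less her net payment. The seller receives the net payment and bears a *restocking cost* $c\in[0,\infty]$ if the product is returned. We use the convention $\infty\cdot0=0$.

A *plan* for the buyer specifies her behavior before delivery and, for each $v$, her behavior afterwards. For each $F$ and $q$, the mechanism prescribes a plan that is optimal for her at both stages and gives her a nonnegative expected payoff. Expected payments are finite and outcomes are measurable in $q$. We write $\Pi(M|F)$ for the seller's expected profit. The *best guaranteed-profit* is
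$$\sup_{M\in\mathcal M}\ \inf_{F\in\mathcal F}\ \Pi(M|F).$$

An *offer* $(p,r)$ consists of a price $p$ and a refund $r$. If $r=0$, the product cannot be returned and the offer is *non-refundable*. A *pricing policy* is a lottery over offers, drawn before the buyer decides whether to buy.

### Remarks

The class $\mathcal M$ includes mechanisms that ask the buyer to report $F$, as well as lotteries over mechanisms. Our upper bound fixes one distribution $F$ and holds for any optimal plans, however ties are broken.

The only facts from analysis that we use are Tonelli's theorem and Lebesgue's theorem on monotone functions. The latter says that a nondecreasing function $u:[a,b]\to\mathbb R$ is differentiable almost everywhere and satisfies $\int_a^b u'\le u(b)-u(a)$ (Royden (1988), Chapter 5).

## 3 Results

### The Best Guaranteed-Profit

Let $\gamma=c/(1+c)\in[0,1]$. Define $V_\gamma^*$ as the solution in $(0,1)$ of
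$$\mu=\Phi_\gamma(V)\equiv\begin{cases}V+\gamma(1-V)&\text{if }V\ge\gamma,\\[2pt] V\left(2-\gamma+\log(\gamma/V)\right)&\text{if }V<\gamma.\end{cases}\tag{1}$$
We check in the Appendix that the solution exists, is unique and is strictly decreasing in $\gamma$. We also check that it is HK's value:
$$V_\gamma^*=\begin{cases}\dfrac{\mu-\gamma}{1-\gamma}&\text{if }\gamma\le\bar\gamma\equiv1-\sqrt{1-\mu},\\[10pt]\dfrac{-\mu}{W_{-1}\left(-\frac{\mu}{\gamma}e^{\gamma-2}\right)}&\text{if }\gamma>\bar\gamma.\end{cases}\tag{2}$$
Here $W_{-1}$ is the lower branch of Lambert's function, and $\gamma\le\bar\gamma$ is equivalent to $V_\gamma^*\ge\gamma$. From now on we abbreviate $V_\gamma^*$ to $V$.

**Definition 1** (Generous Refund). *The generous refund is the offer $(1,1)$, with ties broken so that the buyer buys exactly when $q\ge\gamma$ and returns the product exactly when $v=0$.*

**Definition 2** (Robust Refund Policy). *If $V\ge\gamma$, the robust refund policy $P_{RRP}$ is the generous refund. If $V<\gamma$, let $D=1-\gamma+\log(\gamma/V)$. Then $P_{RRP}$ offers the generous refund with probability $(1-\gamma)/D$. Otherwise it makes a non-refundable offer at a price that is log-uniform on $[V,\gamma]$.*

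**Theorem 1** (Hinnosaar and Kawai). *The best guaranteed-profit equals $V_\gamma^*$, and the robust refund policy attains it. Among random non-refundable offers, the best guaranteed-profit is $V_1^*$, and $V_1^*<V_\gamma^*$ whenever $\gamma<1$.*

We first show that the policy guarantees $V$. We then exhibit a distribution against which no mechanism earns more.

### Robust Refund Policy

The following lemma is HK's calculation, carried out one signal at a time. We write $x^+=\max\{x,0\}$.

**Lemma 1.** *$\Pi(P_{RRP}|F)\ge V$ for every $F\in\mathcal F$.*

*Proof.* For $\gamma<1$, a sale under the generous refund earns $q-c(1-q)=(q-\gamma)/(1-\gamma)$. The offer therefore earns $(q-\gamma)^+/(1-\gamma)$ from signal $q$. If $V\ge\gamma$, its expected profit is at least $(\mu-\gamma)/(1-\gamma)$, which equals $V$ by (1).

If $V<\gamma$, the non-refundable prices have unconditional density $1/(Dp)$ on $[V,\gamma]$. The policy earns from signal $q$
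$$\frac1D\int_V^\gamma\mathbf 1\{p\le q\}\,dp+\frac{(q-\gamma)^+}{D}=\frac{(q-V)^+}{D}.$$
Its expected profit is at least $(\mu-V)/D$, which equals $V$ by (1). □

### Worst-Case Distribution

Fix any mechanism and any $F$. Let $u(q)$ and $\pi(q)$ be the expected payoffs of the buyer and the seller given signal $q$. Let $y(q)\in[0,1]$ be the probability that the plan for signal $q$ leaves the buyer *without* the product when $v=0$. Recall that $h(q)=\min\{q,c(1-q)\}$.

**Lemma 2.** *For every $q\in[V,1]$,*
$$\pi(q)\le V+\int_V^q y(s)\,ds-h(q)\,y(q).\tag{3}$$

*Proof.* We bound the total surplus from above and the buyer's rent from below.

*Surplus.* Let $n$ be the probability that the product is not delivered under the plan for $q$. It is the same for both values of $v$, because nobody observes $v$ before delivery. When $v=0$, the product is returned with probability $y(q)-n\ge0$. Ignoring any returns when $v=1$ can only overstate the surplus, so
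$$\pi(q)+u(q)\le q-qn-c(1-q)\big(y(q)-n\big)\le q-h(q)\,y(q).\tag{4}$$

*Rent.* Let $u_v$ be the payoff from the plan for $q$ when the valuation is $v$, so that $u(q)=qu_1+(1-q)u_0$. A buyer who finds that $v=1$ could act as though $v=0$. She would make the same payments and end up with the product with probability $1-y(q)$. Hence $u_1\ge u_0+1-y(q)$. A buyer with signal $q'>q$ could follow the plan for $q$, so
$$u(q')\ge u(q)+(q'-q)(u_1-u_0)\ge u(q)+(q'-q)\big(1-y(q)\big).\tag{5}$$
Thus $u$ is nondecreasing on $[V,1]$, with $u'\ge1-y$ almost everywhere. Since $u(V)\ge0$, Lebesgue's theorem gives
$$u(q)\ge q-V-\int_V^q y(s)\,ds.\tag{6}$$
Subtracting (6) from (4) yields (3). □

The last two terms of (3) are the rent saved and the surplus lost. They have the same expectation, whatever $y$ is, if the signal is distributed on $[V,1]$ according to an $F^*$ with
$$h(q)\,dF^*(q)=\big(1-F^*(q)\big)\,dq\quad\text{on }[V,1].\tag{7}$$
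To solve (7) for $c>0$, let $m=\max\{V,\gamma\}$. Then $h(q)=q$ on $[V,m)$ and $h(q)=c(1-q)$ on $[m,1]$. Set $F^*(q)=0$ for $q<V$, set $F^*(1)=1$, and let
$$1-F^*(q)=\begin{cases}\dfrac Vq&\text{if }V\le q<m,\\[10pt]\dfrac Vm\left(\dfrac{1-q}{1-m}\right)^{1/c}&\text{if }m\le q<1.\end{cases}\tag{8}$$
Differentiating on each interval verifies (7). There is no atom at $V$, and $F^*$ is continuous except when $c=\infty$. In that case it has a single atom at $q=1$, which is consistent with (7) because $h(1)=0$. For $c=0$, let $F^*$ be the point mass at $V=\mu$, so that both sides of (7) vanish.

**Lemma 3.** *$F^*\in\mathcal F$, and $\Pi(M|F^*)\le V$ for every $M\in\mathcal M$.*

*Proof.* The mean of $F^*$ is
$$\int_0^1\big(1-F^*(q)\big)\,dq=V+V\log\frac mV+\gamma(1-m)\frac Vm=\Phi_\gamma(V)=\mu.$$
By Tonelli's theorem and (7),
$$\mathbb E_{F^*}\left[\int_V^q y(s)\,ds\right]=\int_V^1y(s)\big(1-F^*(s)\big)\,ds=\mathbb E_{F^*}\big[h(q)\,y(q)\big].$$
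Taking expectations in (3) gives $\Pi(M|F^*)\le V$. □

*Proof of Theorem 1.* Lemmas 1 and 3 show that
$$\Pi(M|F^*)\le V_\gamma^*\le\Pi(P_{RRP}|F)\quad\text{for all }M\in\mathcal M\text{ and }F\in\mathcal F.$$
So the best guaranteed-profit is $V_\gamma^*$. The robust refund policy attains it, and its worst case is attained at $F^*$.

Random non-refundable offers generate no returns, so their profit does not depend on $c$. By the case $c=\infty$, they cannot guarantee more than $V_1^*$. The robust refund policy for $\gamma=1$ uses only such offers and guarantees $V_1^*$. Finally, $V_1^*<V_\gamma^*$ for $\gamma<1$ because $V_\gamma^*$ is strictly decreasing in $\gamma$. □

## 4 Buyer-Optimal Information Structure

Theorem 1 is now proved. This section shows that HK's results on their own worst-case distribution $F_w$ follow from the same inequalities. That distribution agrees with $F^*$ below $m$. It divides the remaining mass $V/m$ between the signals $m$ and $1$, in proportions $1-\gamma$ and $\gamma$. The conditional mean of this mass is $m+\gamma(1-m)$, as under $F^*$, so $F_w\in\mathcal F$.

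**Lemma 4.** *$\Pi(M|F_w)\le V$ for every $M\in\mathcal M$.*

*Proof.* In the Appendix. □

Suppose the buyer first commits to $F$, and the seller observes $F$ and best responds, with ties broken in her favor. Call $F$ *buyer-optimal* if it maximizes her payoff in this game.

**Corollary 1.** *Both $F^*$ and $F_w$ are buyer-optimal.*

*Proof.* The argument is HK's. Total surplus is at most $\mu$, and the seller secures $V$ by Lemma 1, so the buyer gets at most $\mu-V$. Under $F^*$ or $F_w$, the offer $(V,0)$ sells with probability one. It is a best response by Lemmas 3 and 4, and it leaves her $\mu-V$. □

## 5 Discussion

The upper bound uses only three constraints on the buyer: the lowest signal is willing to participate, no signal gains by imitating a lower one, and a buyer whose product fits does not gain by pretending otherwise. It therefore also holds for a seller who can enforce everything else. For example, it does not help him to be able to prevent the buyer from walking away after delivery.

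The proof does rely on the valuation being binary. This is what allows the single number $y(q)$ to bound both the surplus and the rent. We make no claim about richer valuations, which HK leave open.

## Appendix: Proofs

**Properties of $V_\gamma^*$**

Here $V$ denotes a variable in $(0,1)$. The two branches of (1) agree at $V=\gamma$. Their derivatives in $V$ are $1-\gamma$ and $1-\gamma+\log(\gamma/V)$. Their derivatives in $\gamma$ are $1-V$ and $V(1-\gamma)/\gamma$. Hence $\Phi_\gamma(V)$ is continuous and strictly increasing in each argument. It tends to $0$ as $V\to0$ and to $1$ as $V\to1$. So (1) has a unique solution, and the solution is strictly decreasing in $\gamma$.

Next, $V_\gamma^*\ge\gamma$ if and only if $\mu\ge\gamma(2-\gamma)$, that is, $\gamma\le\bar\gamma$. In that case (1) is linear and gives the first line of (2). Otherwise, put $z=-\mu/V_\gamma^*<-1$. Then (1) reads $z=\gamma-2+\log(V_\gamma^*/\gamma)$, so $ze^z=-(\mu/\gamma)e^{\gamma-2}$. This is the second line of (2). □

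**Proof of Lemma 4**

If $c=0$ or $c=\infty$, then $F_w=F^*$. Otherwise let $Y(q)=V+\int_V^q y(s)\,ds$. By (3), and by (4)–(6), respectively,
$$\pi(m)\le Y(m)-c(1-m)y(m),\qquad \pi(1)\le1-u(1)\le Y(m)+(1-m)y(m).$$
Since $(1-\gamma)c=\gamma$, we get $(1-\gamma)\pi(m)+\gamma\pi(1)\le Y(m)$. On $[V,m)$, the density of $F_w$ is $V/q^2$, and (3) reads $\pi(q)\le Y(q)-qY'(q)$ almost everywhere. Therefore
$$\Pi(M|F_w)\le\left[-\frac{V\,Y(q)}{q}\right]_V^m+\frac Vm\,Y(m)=Y(V)=V.\qquad\square$$
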